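\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb, amsmath, amsthm, esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\hcal}{\mathcal{H}}
\newcommand*{\gcal}{\mathcal{G}}
\newcommand*{\ncal}{\mathcal{N}}
\newcommand*{\dcal}{\mathcal{D}}
\newcommand*{\Om}{\Omega}
\newcommand*{\dOm}{\partial\Omega}
\newcommand*{\At}{\widetilde{A}}
\newcommand*{\loc}{{\mathrm{loc}}}
\renewcommand*{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
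\DeclareMathOperator{\Ext}{Ext}
\begin{document}
\title{Boundary values of finite energy for convex variational integrals
\thanks{{\it Keywords\,}: trace, extension, Orlicz--Sobolev space, anisotropic
Sobolev space, metric measure space, Lipschitz approximation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify the trace class of the Orlicz--Sobolev space $W^{1,A}(\Om)$ for an
arbitrary Young function $A$. It is described by Gagliardo's double integral,
with $sA'(s)-A(s)$ in place of the power function. A single nonlinear extension
operator serves every $A$, and the result holds in metric measure spaces. We
also identify the boundary values of finite energy for fully anisotropic
integrands of $(p,q)$-growth on all bounded convex domains.
\end{abstract}

\section{Overview}
The Dirichlet problem for an energy $\int_\Om G(\nabla u)\,dx$ can be posed only
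if some function of finite energy takes the prescribed boundary values. Which
boundary functions have this property? For $G(\xi)=|\xi|^p$ on a Lipschitz
domain in $\RR^n$, Gagliardo~\cite{Gag} gave two answers of quite different
appearance. If $p=1$, every integrable function is admissible. If $p>1$, the
condition is that
\begin{equation}\label{eq:Gag}
 \int_{\dOm}\int_{\dOm}\biggl(\frac{|f(x)-f(y)|}{|x-y|}\biggr)^{p}\,
 \frac{d\hcal^{n-1}(y)\,d\hcal^{n-1}(x)}{|x-y|^{n-2}}<\infty .
\end{equation}

For $G(\xi)=A(|\xi|)$, Lacroix~\cite{La} showed that one may replace the power
in~\eqref{eq:Gag} by $A$ when both $A$ and its conjugate are doubling. Without
these assumptions, Ka\l amajska and Krbec~\cite{KK} embedded the traces into
spaces built on a smaller Young function, while Dhara and
Ka\l amajska~\cite{DK} constructed extensions from spaces built on $A$ itself.
The two conditions do not meet when the growth of $A$ is close to linear. The
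optimal rearrangement-invariant targets of the trace are known~\cite{CKP}, but
they measure its size and not its smoothness. To our knowledge, the trace class
for general $A$ has not been identified.

Less is known when $G$ depends on the direction of the gradient. There is a
large literature on embeddings of anisotropic spaces, see~\cite{BIN}. However,
flattening the boundary changes the integrand, and we know of no description of
the traces on general convex domains, even for $G(\xi)=\sum_i|\xi_i|^{p_i}$.

We address both problems with the construction that Mal\'y, Shanmugalingam and
Snipes~\cite[Section~4]{MSS}, following~\cite{Gag}, used to extend $L^1$ data to
functions of bounded variation. They write the data as a telescoping series of
Lipschitz functions and extend each term into a boundary layer whose width
depends on the data. Other recent variants of Gagliardo's construction appear
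in~\cite{Ch, DGS}. Here the terms are approximations with prescribed Lipschitz
constants, and the width of each layer varies along the boundary in proportion
to the size of its term. Each layer then carries one level of the gradient, on a
set whose volume is controlled by an approximation error. For anisotropic
integrands, each layer is built in its own norm.

Our first theorem is set in a metric measure space; the notation and the
hypotheses on $\Om$ are collected at the end of this section. For a Young
function $A$, put
\[
  \At(s):=sA'(s)-A(s)
\]
and
\begin{equation}\label{eq:GA}
 \gcal_A(f):=\int_0^\infty\int_{\dOm}\fint_{B(x,r)\cap\dOm}
   \At\biggl(\frac{|f(x)-f(y)|}{r}\biggr)\,d\hcal(y)\,d\hcal(x)\,dr .
\end{equation}

\begin{theorem}\label{thm:radial}
Let $\Om$ satisfy the assumptions of Section~\ref{ssec:standing}. There are a
constant $C$ and a map $\Ext:L^1(\dOm)\to N^{1,1}(\Om)$, with $T\Ext f=f$ for
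all $f$, such that for every Young function $A$,
\begin{align*}
 \gcal_A(Tu/C)&\le C\int_\Om A(g_u)\,d\mu &&\text{for all }u\in N^{1,1}(\Om),\\
 \int_\Om A(g_{\Ext f}/C)\,d\mu&\le C\,\gcal_A(f) &&\text{for all }f\in L^1(\dOm).
\end{align*}
Neither $C$ nor $\Ext$ depends on $A$.
\end{theorem}

In the Euclidean setting this takes the following form.

\begin{corollary}\label{cor:Lip}
Let $\Om\subset\RR^n$, $n\ge2$, be a bounded Lipschitz domain and $A$ a Young
function. Then $f\in L^1(\dOm)$ is the trace of a function in $W^{1,A}(\Om)$ if
and only if for some $c>0$ we have $A(c|f|)\in L^1(\dOm)$ and
\[
 \int_{\dOm}\int_{\dOm}\At\biggl(\frac{c\,|f(x)-f(y)|}{|x-y|}\biggr)\,
 \frac{d\hcal^{n-1}(y)\,d\hcal^{n-1}(x)}{|x-y|^{n-2}}<\infty .
\]
\end{corollary}

\begin{remark}
For $A(s)=s^p$ with $p>1$ we have $\At(s)=(p-1)s^p$, which
gives~\eqref{eq:Gag}. For $A(s)=\sqrt{1+s^2}-1$ the function $\At$ is bounded,
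so the double integral is always finite and we obtain $L^1(\dOm)$. Thus
Gagliardo's two theorems are cases of one formula. In general $\At$ need not be
convex. When it is, the necessity of the condition is close to the embedding
of~\cite{KK}, and the main new point is the extension. By Peetre's
theorem~\cite{Pee}, the operator $\Ext$ cannot in general be linear.
\end{remark}

We now turn to anisotropic integrands. For a sum of powers and a flat boundary,
the answer is a Gagliardo condition in each tangential direction.

\begin{theorem}\label{thm:flat}
Let $n\ge2$, $1<p_1,\dots,p_n<\infty$, and $s_i:=1+p_i(1-1/p_n)$. For every
$f\in L^1_\loc(\RR^{n-1})$,
\[
 \inf_{Tu=f}\ \sum_{i=1}^n\int_{\RR^n_+}|\partial_iu|^{p_i}\ \approx\
 \sum_{i=1}^{n-1}\int_0^\infty\!\!\int_{\RR^{n-1}}
   \biggl(\frac{|f(x+he_i)-f(x)|}{h}\biggr)^{s_i}dx\,dh .
\]
The infimum is over $u$ that lie in $W^{1,1}$ on bounded parts of
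$\RR^n_+=\{x_n>0\}$. The constants depend only on $n$ and the exponents.
\end{theorem}

When $n=2$, this is within reach of the trace method of Lions and
Peetre~\cite{LP}. The last theorem allows curved boundaries and arbitrary
anisotropy. Let $G:\RR^n\to[0,\infty)$ be convex, even and positive away from
$0$, and suppose that for some $1<p\le q<\infty$,
\begin{equation}\label{eq:pq}
  t^pG(\xi)\le G(t\xi)\le t^qG(\xi)\qquad\text{whenever } t\ge1 .
\end{equation}
No relation between $p$, $q$ and $n$ is required. Each level $\tau>0$ of $G$
determines a norm
\[
  |z|_\tau:=\max\{\xi\cdot z: G(\xi)\le\tau\},
\]
whose unit ball we call $B_\tau$. For $z$ in a bounded convex domain $\Om$, let
$\omega_z^\tau$ be the distribution of the point at which the ray from $z$ in the
direction $\theta$ meets $\dOm$, when $\theta$ is uniformly distributed in
$B_\tau$. Set
\[
 \dcal_\tau(f):=\int_\Om\int_{\dOm}\int_{\dOm}
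 \biggl(\frac{|f(x)-f(y)|}{|x-z|_\tau+|y-z|_\tau}-1\biggr)_{+}
 d\omega_z^\tau(y)\,d\omega_z^\tau(x)\,dz .
\]

\begin{theorem}\label{thm:convex}
Let $\Om\subset\RR^n$, $n\ge2$, be a bounded convex domain and let $G$ be as
above. For every $f\in L^1(\dOm)$,
\[
 \inf\biggl\{\int_\Om G(\nabla u)\,dz : u\in W^{1,1}(\Om),\ Tu=f\biggr\}
 \approx\int_0^\infty\dcal_\tau(f)\,d\tau .
\]
The constants depend only on $n$, $p$ and $q$.
\end{theorem}

\subsection{Notation and definitions}
We write $a\approx b$ if $C^{-1}a\le b\le Ca$. The letter $C$ denotes constants
that may change from line to line, and $a_+:=\max\{a,0\}$.

\begin{definition}
A \emph{Young function} is a convex function $A:[0,\infty)\to[0,\infty)$, not
identically zero, such that $A(s)/s\to0$ as $s\to0^+$. Its left derivative is
denoted by $A'$. On a bounded Lipschitz domain, $W^{1,A}(\Om)$ consists of those
$u\in W^{1,1}(\Om)$ for which $A(c|\nabla u|)$ is integrable for some $c>0$.
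\end{definition}

The normalization at $0$ is harmless, since $W^{1,A}(\Om)$ depends only on the
behavior of $A$ at infinity. If $m$ is the measure $A''$ on $(0,\infty)$, then
\begin{equation}\label{eq:repr}
  A(s)=\int(s-\lambda)_+\,dm(\lambda)\qquad\text{and}\qquad
  \At(s)=\int\lambda\,\chi_{\{s>\lambda\}}\,dm(\lambda).
\end{equation}

On a metric measure space $(Y,d,\mu)$, the Newtonian space is denoted by
$N^{1,1}(Y)$, and $g_u$ is the minimal $1$-weak upper gradient of $u$;
see~\cite{HKST}. On a Euclidean domain these are $W^{1,1}$ and $|\nabla u|$. We
recall that $g_u=0$ a.e.\ on $\{u=0\}$. The space $Y$ supports a
\emph{$1$-Poincar\'e inequality} if for some $\kappa\ge1$, all
$u\in N^{1,1}(Y)$ and all balls,
\[
 \fint_{B(x,r)}|u-u_{B(x,r)}|\,d\mu\le Cr\fint_{B(x,\kappa r)}g_u\,d\mu .
\]
We use the following standard form of Lipschitz truncation, cf.~\cite{AF, DS}.

\begin{lemma}\label{lem:trunc}
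Let $Y$ be bounded and doubling, and let it support a $1$-Poincar\'e inequality.
Suppose that $u\in N^{1,1}(Y)$ and $g_u\le\lambda+h$, where $\lambda>0$ and
$0\le h\in L^1(Y)$. Then there are a set $O$ and a $C\lambda$-Lipschitz function
$v$ such that $u=v$ and $h\le\lambda$ a.e.\ outside $O$, and
\[
  \lambda\,\mu(O)+\int_Y g_{u-v}\,d\mu\le C\int_Y h\,d\mu .
\]
Here $C$ depends only on the doubling and Poincar\'e constants.
\end{lemma}
\begin{proof}
Let $M$ be the maximal operator and $O:=\{Mh>\lambda\}$. The weak type estimate
bounds $\lambda\mu(O)$. Outside a null set, the Poincar\'e inequality gives
$|u(x)-u(y)|\le Cd(x,y)\bigl(Mg_u(x)+Mg_u(y)\bigr)$, and $Mg_u\le2\lambda$ outside
$O$. Let $v$ be a McShane extension of $u$ from the remaining points of
$Y\setminus O$, or $v=0$ if there are none. Then
$g_{u-v}\le(h+C\lambda)\chi_O$ a.e.
\end{proof}

All our layers are produced by the function
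\[
  \sigma(a,b):=\sgn(a)\,(|a|-b)_+,\qquad a\in\RR,\ b\ge0 .
\]
It is $1$-Lipschitz in each variable, satisfies $\sigma(a,0)=a$, and vanishes when
$|a|\le b$.

\subsection{Standing assumptions}\label{ssec:standing}
In Sections~\ref{sec:radial} and~\ref{sec:spaces}, $(X,d,\mu)$ is a complete
doubling metric measure space that supports a $1$-Poincar\'e inequality, and
$\hcal$ is its co-dimension~$1$ Hausdorff measure. The bounded domain
$\Om\subsetneq X$ also supports a $1$-Poincar\'e inequality. For
$0<r\le\diam\Om$ we assume that $\mu(B(x,r)\cap\Om)\ge C^{-1}\mu(B(x,r))$ for
$x\in\overline\Om$, and that
\begin{equation}\label{eq:reg}
 \hcal(B(x,r)\cap\dOm)\approx\frac{\mu(B(x,r))}{r}\qquad\text{for }x\in\dOm .
\end{equation}
These are the hypotheses under which the traces of $BV(\Om)$ are identified
in~\cite{MSS}. They hold for bounded Lipschitz domains in $\RR^n$. They imply
that $\hcal|_{\dOm}$ is doubling.

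By the trace theorem of Lahti and Shanmugalingam~\cite{LS}, there is a bounded
linear operator $T:N^{1,1}(\Om)\to L^1(\dOm)$ such that
$\fint_{B(x,r)\cap\Om}|u-Tu(x)|\,d\mu\to0$ as $r\to0^+$ for $\hcal$-a.e.\
$x\in\dOm$. Together with the Poincar\'e inequality, this gives
\begin{equation}\label{eq:LS}
 \|Tu-u_\Om\|_{L^1(\dOm)}+\|u-u_\Om\|_{L^1(\Om)}\le C\int_\Om g_u\,d\mu .
\end{equation}
In these two sections, constants may depend on $\Om$ but never on $A$ or
$\lambda$.

\section{Extension for radial integrands: proof of Theorem~\ref{thm:radial}}
\label{sec:radial}
In view of~\eqref{eq:repr}, it suffices to treat the integrands $(s-\lambda)_+$,
provided that one extension works for all $\lambda$. We show that the least
energy for such an integrand is comparable to the $L^1$-distance from the data to
the $\lambda$-Lipschitz functions.

\subsection{Approximation by Lipschitz functions}
Let $(Z,d,\nu)$ be a metric measure space, possibly unbounded, with doubling
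constant $C_D$. For a Borel function $f:Z\to\RR$ and $\lambda\ge0$, put
\[
 E_\lambda(f):=\inf\{\|f-\phi\|_{L^1(Z)}:\phi\text{ is $\lambda$-Lipschitz}\}.
\]
For $\lambda>0$, put
\begin{gather*}
 \pi_\lambda(x,r):=\frac{\nu(\{y\in B(x,r):|f(x)-f(y)|>\lambda r\})}{\nu(B(x,r))},\\
 \ncal_\lambda(f):=\lambda\int_0^\infty\!\!\int_Z\pi_\lambda(x,r)\,d\nu(x)\,dr .
\end{gather*}
Level sets of difference quotients were used in a similar way in~\cite{BVY, GY}
to recover Sobolev and Lebesgue norms.

\begin{lemma}\label{lem:approx}
For every $\lambda>0$ we have $\ncal_{2\lambda}(f)\le CE_\lambda(f)$ and
$E_{8\lambda}(f)\le C\ncal_\lambda(f)$, where $C$ depends only on $C_D$.
\end{lemma}
\begin{proof}
Let $\phi$ be $\lambda$-Lipschitz and $e:=|f-\phi|$. If $d(x,y)<r$ and
$|f(x)-f(y)|>2\lambda r$, then $e(x)$ or $e(y)$ exceeds $\lambda r/2$. For such
pairs $\nu(B(x,r))\approx\nu(B(y,r))$, so Fubini's theorem gives
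\[
 \int_Z\pi_{2\lambda}(x,r)\,d\nu(x)\le C\,\nu(\{e>\lambda r/2\}).
\]
Integration in $r$ proves the first inequality.

For the second, let $\eta:=1/(3C_D^2)$. Suppose that $\rho:Z\to[0,\infty]$ is
integrable and that
\begin{equation}\label{eq:rho}
  \pi_{2\lambda}(x,r)\le\eta\qquad\text{whenever } r>\rho(x).
\end{equation}
Let $x,y\in Z$ and $r>\max\{\rho(x),\rho(y),2d(x,y)\}$. The ball $B(x,r/2)$ lies in
both $B(x,r)$ and $B(y,r)$, and has at least $C_D^{-2}$ times the measure of
each. By~\eqref{eq:rho}, it contains a point at which $f$ is within $2\lambda r$
of both $f(x)$ and $f(y)$. Hence
\[
 |f(x)-f(y)|\le 8\lambda\, d(x,y)+4\lambda\rho(x)+4\lambda\rho(y).
\]
It follows that
$\phi(x):=\inf_{y}\bigl(f(y)+4\lambda\rho(y)+8\lambda\, d(x,y)\bigr)$ is finite,
is $8\lambda$-Lipschitz, and satisfies $|f-\phi|\le4\lambda\rho$. Thus
\begin{equation}\label{eq:E-rho}
  E_{8\lambda}(f)\le4\lambda\int_Z\rho\,d\nu .
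\end{equation}
Finally, if $\pi_{2\lambda}(x,r)>\eta$, then $\pi_\lambda(x,r')>\eta/C_D$ for all
$r'\in[r,2r]$. So~\eqref{eq:rho} holds for
$\rho(x):=C_D\,\eta^{-1}\int_0^\infty\pi_\lambda(x,r)\,dr$, and~\eqref{eq:E-rho}
gives the second inequality.
\end{proof}

From now on in this section, $Z=\dOm$ and $\nu=\hcal$.

\subsection{An estimate for the trace}
\begin{proposition}\label{prop:trace}
There is a constant $C_1$ such that for all $u\in N^{1,1}(\Om)$ and $\lambda>0$,
\[
  E_{C_1\lambda}(Tu)\le C\int_\Om(g_u-\lambda)_+\,d\mu .
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:trunc} in $\Om$ with $h=(g_u-\lambda)_+$, and let $w:=u-v$.
The function $v+w_\Om$ extends to a $C_1\lambda$-Lipschitz function on
$\overline\Om$. On $\dOm$ it differs from $Tu$ by $Tw-w_\Om$, whose $L^1$-norm is
at most $C\int_\Om g_w\,d\mu\le C\int_\Om h\,d\mu$ by~\eqref{eq:LS}.
\end{proof}

\subsection{An extension built from layers}
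We first construct a single layer.

\begin{lemma}\label{lem:layer}
Let $w$ be $L$-Lipschitz on $\dOm$, where $L>0$. There is a $5L$-Lipschitz
function $v$ on $\overline\Om$ such that $v=w$ on $\dOm$ and
\[
  \int_\Om g_v\,d\mu+\|v\|_{L^1(\Om)}\le C\|w\|_{L^1(\dOm)} .
\]
\end{lemma}
\begin{proof}
Extend $w$ to an $L$-Lipschitz function on $X$, let $\delta(x):=\dist(x,\dOm)$, and
put $v:=\sigma(w,4L\delta)$. This function is $5L$-Lipschitz and equals $w$ on
$\dOm$.

Suppose that $x\in\Om$ and $v(x)\ne0$, and let $\xi\in\dOm$ be a nearest point to
$x$. As $|w(x)|>4L\delta(x)$, we have $|w|>2L\delta(x)$ on $B(\xi,\delta(x))$. The
balls $B(\xi,2\delta(x))$ cover $\Om\cap\{v\ne0\}$. By the $5$-covering lemma,
there is a disjoint subfamily $\{B(\xi_i,2\delta_i)\}$ whose fivefold
enlargements also cover this set. Doubling and~\eqref{eq:reg} yield
\[
 \mu(\Om\cap\{v\ne0\})\le C\sum_i\delta_i\,\hcal(B(\xi_i,\delta_i)\cap\dOm)
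 \le\frac CL\,\|w\|_{L^1(\dOm)} .
\]
Since $g_v\le5L\chi_{\{v\ne0\}}$, the estimate for $g_v$ follows. Now~\eqref{eq:LS}
bounds first $|v_\Om|$ and then $\|v\|_{L^1(\Om)}$.
\end{proof}

Using a layer for every dyadic Lipschitz constant would cost a logarithm. We
therefore open a new layer only when the approximation error has halved.

\begin{proposition}\label{prop:ext}
Every $f\in L^1(\dOm)$ is the trace of a function $\Ext f\in N^{1,1}(\Om)$ such
that
\[
  \int_\Om(g_{\Ext f}-40\lambda)_+\,d\mu\le CE_\lambda(f)
  \qquad\text{for all }\lambda\ge0 .
\]
\end{proposition}
\begin{proof}
Write $E_\lambda=E_\lambda(f)$. Since $\dOm$ is compact, the infimum defining
$E_\lambda$ is attained. The function $\lambda\mapsto E_\lambda$ is nonincreasing,
and it tends to $0$ because Lipschitz functions are dense in $L^1(\dOm)$. It is
also continuous: if $\lambda<\lambda'$, then every $\lambda'$-Lipschitz function is
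uniformly within $(\lambda'-\lambda)\diam\Om$ of a $\lambda$-Lipschitz one. If
$E_0=0$, then $f$ is constant and we extend it as a constant.

Otherwise, let $\lambda_0:=0$, and let $\lambda_{k+1}$ be the least
$\lambda\ge2\lambda_k$ for which $E_\lambda\le E_{\lambda_k}/2$. Then $\lambda_1>0$ and
$\lambda_k\to\infty$. We have
\begin{equation}\label{eq:select}
  E_{\lambda_k}\le2E_{\lambda/2}\qquad\text{whenever }\lambda_k\le\lambda<\lambda_{k+1}.
\end{equation}
Indeed, this follows from monotonicity if $\lambda<2\lambda_k$, and from the
minimality of $\lambda_{k+1}$ otherwise.

Choose $\lambda_k$-Lipschitz functions $f_k$ with
$\|f-f_k\|_{L^1(\dOm)}=E_{\lambda_k}$; note that $f_0$ is constant. Let $v_k$ be the
function that Lemma~\ref{lem:layer} associates with $w=f_{k+1}-f_k$ and
$L=2\lambda_{k+1}$. Then $g_{v_k}\le10\lambda_{k+1}$ and
$\|v_k\|_{N^{1,1}(\Om)}\le CE_{\lambda_k}$. Hence the series
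\[
  u:=f_0+\sum_{k=0}^\infty v_k
\]
converges in $N^{1,1}(\Om)$, and $Tu=\lim_kf_k=f$ by the continuity of $T$.

Let $\lambda_k\le\lambda<\lambda_{k+1}$. Then
$\sum_{j<k}g_{v_j}\le10(\lambda_1+\dots+\lambda_k)\le20\lambda$, and so
\[
 \int_\Om(g_u-20\lambda)_+\,d\mu\le\sum_{j\ge k}\int_\Om g_{v_j}\,d\mu
 \le C\sum_{j\ge k}E_{\lambda_j}\le CE_{\lambda_k}\le CE_{\lambda/2}
\]
by~\eqref{eq:select}. Replace $\lambda$ by $2\lambda$ and set $\Ext f:=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
Observe that $\ncal_\lambda(f/c)=c^{-1}\ncal_{c\lambda}(f)$ for $c>0$. Thus
Lemma~\ref{lem:approx} and Propositions~\ref{prop:trace} and~\ref{prop:ext} give
\[
 \ncal_\lambda\Bigl(\frac{Tu}{2C_1}\Bigr)\le C\int_\Om(g_u-\lambda)_+\,d\mu
 \quad\text{and}\quad
 \int_\Om\Bigl(\frac{g_{\Ext f}}{320}-\lambda\Bigr)_+d\mu\le C\ncal_\lambda(f)
\]
for all $\lambda>0$. Integrate these inequalities with respect to $m$.
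By~\eqref{eq:repr} and Tonelli's theorem,
$\int\ncal_\lambda(f)\,dm(\lambda)=\gcal_A(f)$, and both assertions follow.
\end{proof}

\section{Comparison with other function spaces}\label{sec:spaces}
\subsection{Lipschitz domains}
\begin{proof}[Proof of Corollary~\ref{cor:Lip}]
Let $\nu=\hcal^{n-1}|_{\dOm}$ and $R=\diam\Om$. Define
\begin{align*}
 I_\lambda(x):={}&\lambda\int_{\{y:\,|f(x)-f(y)|>\lambda|x-y|\}}
   \frac{d\nu(y)}{|x-y|^{n-2}}\\
  &+\int_{\dOm}\bigl(|f(x)-f(y)|-\lambda R\bigr)_+\,d\nu(y),
\end{align*}
and $\ncal'_\lambda(f):=\int_{\dOm}I_\lambda\,d\nu$. We claim that
Lemma~\ref{lem:approx} holds with $\ncal'$ in place of $\ncal$.

Let $e$ be as in the proof of that lemma. If $|f(x)-f(y)|>2\lambda|x-y|$, then
$e(x)$ or $e(y)$ exceeds $\lambda|x-y|/2$. Moreover,
$\int_{B(x,t)}|x-y|^{2-n}\,d\nu(y)\le Ct$ for all $t>0$, and
$(|f(x)-f(y)|-2\lambda R)_+\le e(x)+e(y)$. Hence
$\ncal'_{2\lambda}(f)\le CE_\lambda(f)$.

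Next, suppose that $\pi_{2\lambda}(x,r)>\eta$. If $r\le R$, the first term of
$I_\lambda(x)$ is at least $\lambda r^{2-n}\eta\,\nu(B(x,r))\ge\lambda r/C$. If $r>R$,
the second term is at least $\eta\,\nu(\dOm)\lambda r$. So~\eqref{eq:rho} holds with
$\rho=CI_\lambda/\lambda$, and~\eqref{eq:E-rho} gives
$E_{8\lambda}(f)\le C\ncal'_\lambda(f)$. This proves the claim.

The proof of Theorem~\ref{thm:radial} now applies with $\gcal_A(f)$ replaced by
\begin{equation}\label{eq:GA-Lip}
 \iint\biggl[\At\biggl(\frac{|f(x)-f(y)|}{|x-y|}\biggr)\frac1{|x-y|^{n-2}}
   +R\,A\biggl(\frac{|f(x)-f(y)|}{R}\biggr)\biggr]d\nu(y)\,d\nu(x),
\end{equation}
which equals $\int\ncal'_\lambda(f)\,dm(\lambda)$. By convexity, the second term is
finite for some positive multiple of $f$ if and only if $A(c|f|)$ is integrable
for some $c>0$.
\end{proof}

\subsection{The Besov class of smoothness zero}
Fix $R>\diam\Om$. The class $B^0_{1,1}(\dOm)$ consists of those $f\in L^1(\dOm)$
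for which
\begin{equation}\label{eq:Besov}
 \int_0^R\int_{\dOm}\fint_{B(x,r)\cap\dOm}|f(x)-f(y)|\,d\hcal(y)\,d\hcal(x)\,\frac{dr}r<\infty .
\end{equation}
It appears in~\cite{MSS} as a proper subclass of $L^1(\dOm)$ that can be extended
linearly to $BV(\Om)$. It turns out to be an exact trace class.

\begin{corollary}
The traces of the functions $u\in N^{1,1}(\Om)$ with $g_u\in L\log L(\Om)$ are
precisely the functions in $B^0_{1,1}(\dOm)$.
\end{corollary}
\begin{proof}
Take $A(s)=s\log(1+s)$. Then $\At(s)=s^2/(1+s)$ lies between $s-1$ and $s$. So the
part of~\eqref{eq:GA} with $r<R$ is finite if and only if~\eqref{eq:Besov} holds.
By~\eqref{eq:repr}, $\int_R^\infty\At(a/r)\,dr=RA(a/R)$, so the part with $r\ge R$ is
finite if and only if $f\in L\log L(\dOm)$. Both conditions are unchanged when
$f$ is multiplied by a positive constant.

It remains to see that~\eqref{eq:Besov} implies $f\in L\log L(\dOm)$. By doubling,
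there is $Q>0$ such that $\hcal(B(x,r)\cap\dOm)\ge C^{-1}(r/R)^Q$ for $r<R$. The
inner average in~\eqref{eq:Besov} is therefore at least $|f(x)|/2$ whenever
$(r/R)^Q\ge2C\|f\|_{L^1(\dOm)}/|f(x)|$. Integration in $r$ completes the proof.
\end{proof}

\begin{example}
The function $\At$ cannot be replaced by $A$. Let $\Om$ be the unit disk,
$A(s)=s\log(1+s)$, and $f_N(e^{i\theta})=\cos N\theta$ with $N\ge2$. Then
\eqref{eq:GA-Lip} is comparable to $\int_1^N\At(s)s^{-2}\,ds\approx\log N$, and
hence so is the least energy of an extension of $f_N$. The same expression with
$A$ in place of $\At$ is comparable to $\log^2N$.
\end{example}

\subsection{Rearrangement-invariant spaces}
Put $K(t,f):=\inf_{\lambda>0}\bigl(E_\lambda(f)+t\lambda\bigr)$. This is the
$K$-functional between $L^1(\dOm)$ and the Lipschitz seminorm.

\begin{corollary}
Let $Y$ be a rearrangement-invariant Banach function space on $(\Om,\mu)$, and let
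$\overline Y$ be its representation on $(0,\mu(\Om))$. For all $f\in L^1(\dOm)$,
\[
 \inf_{Tu=f}\|g_u\|_Y\approx\|g_{\Ext f}\|_Y\approx\|\partial_tK(\cdot,f)\|_{\overline Y},
\]
with constants independent of $Y$.
\end{corollary}
\begin{proof}
The decreasing rearrangement of $g\ge0$ satisfies
$\int_0^tg^*=\inf_{\lambda>0}\bigl(t\lambda+\int_\Om(g-\lambda)_+\,d\mu\bigr)$. So
Propositions~\ref{prop:trace} and~\ref{prop:ext} give, whenever $Tu=f$,
\[
 C^{-1}\int_0^tg_{\Ext f}^*\le K(t,f)\le C\int_0^tg_u^*\qquad\text{for all }t>0 .
\]
The function $K(\cdot,f)$ is concave and $K(0^+,f)=0$, so it is the integral of its
nonincreasing derivative. Now apply the Hardy--Littlewood--P\'olya principle, by
which $\int_0^tg^*\le\int_0^th^*$ for all $t$ implies $\|g\|_Y\le\|h\|_Y$; see
\cite[Chapter~2]{BS}.
\end{proof}

\section{Extension for anisotropic integrands: proofs of
Theorems~\ref{thm:flat} and~\ref{thm:convex}}
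The sublevel sets of an anisotropic integrand change shape from one level to the
next, so no single metric is adapted to the energy. We use a different norm at
each level. The estimates for one level will not depend on the norm.

\subsection{The half-space}
\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Write points of $\RR^n_+$ as $(x,t)$, and put $\Delta_i^hf(x):=f(x+he_i)-f(x)$.
Denote the right-hand side in the theorem by $S(f)$.

Suppose first that $Tu=f$, and fix $i<n$. Let $M_i$ be the one-dimensional maximal
operator in the direction $e_i$, and set
\[
 V(x,t):=\frac1t\int_0^t|\partial_nu(x,t')|\,dt',\qquad
 W(x,t):=\frac1t\int_0^tM_i(\partial_iu)(x,t')\,dt' .
\]
Hardy's inequality and the maximal theorem give
$\|V\|_{p_n}\le C\|\partial_nu\|_{p_n}$ and $\|W\|_{p_i}\le C\|\partial_iu\|_{p_i}$. Join
$(x,0)$ to $(x+he_i,0)$ by going up to height $t'$, across, and down. Averaging over
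$t'\in(0,t)$, we get
\[
 |\Delta_i^hf(x)|\le tV(x,t)+tV(x+he_i,t)+ChW(x,t)
\]
for a.e.\ $(x,h)$ and all $t>0$. Given $\lambda>0$, take $t=\lambda^{1-p_i/p_n}h$. It
follows that
\[
 \bigl|\{(x,h):|\Delta_i^hf(x)|>(2+C)\lambda h\}\bigr|
 \le\lambda^{p_i/p_n-1}\Bigl(2\bigl|\{V^{p_n}>\lambda^{p_i}\}\bigr|
   +\bigl|\{W>\lambda\}\bigr|\Bigr).
\]
Multiply by $\lambda^{s_i-1}$ and integrate in $\lambda$. Since
$s_i-2+p_i/p_n=p_i-1$, the $i$th term of $S(f)$ is at most
$C\int(|\partial_nu|^{p_n}+|\partial_iu|^{p_i})$.

Conversely, suppose that $S(f)<\infty$. For $k\in\ZZ$, let
$\lambda_{k,i}:=2^{k/p_i}$ and equip $\RR^{n-1}$ with the metric
$\max_{i<n}\lambda_{k,i}|x_i-y_i|$. The doubling constant of Lebesgue measure is
$2^{n-1}$ for every $k$. Let $\ncal^{k}$ be the quantity $\ncal_1(f)$ for this metric.
If $|f(x)-f(y)|>r$, then one of the $n-1$ coordinate steps from $x$ to $y$ changes $f$
by more than $r/(n-1)$. Integrating first in $r$, we find that
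\[
 \ncal^k\le\sum_{i<n}\lambda_{k,i}\int_0^\infty\!\!\int_{\RR^{n-1}}
   \biggl(\log\frac{(n-1)|\Delta_i^hf(x)|}{\lambda_{k,i}\,h}\biggr)_{+}dx\,dh .
\]
We have $2^{k(1-1/p_n)}\lambda_{k,i}=\lambda_{k,i}^{s_i}$, and
$\sum_k\lambda_{k,i}^{s_i}(\log(a/\lambda_{k,i}))_+\le Ca^{s_i}$ for $a>0$. By
Lemma~\ref{lem:approx}, there are therefore Lipschitz functions $f_k$ on
$\RR^{n-1}$ such that $|\partial_if_k|\le8\lambda_{k,i}$ and
\begin{equation}\label{eq:flat-sum}
 \sum_{k\in\ZZ}2^{k(1-1/p_n)}\|f-f_k\|_{L^1(\RR^{n-1})}\le CS(f).
\end{equation}

Let $w_k:=f_{k+1}-f_k$ and $v_k(x,t):=\sigma(w_k(x),2^{k/p_n}t)$. The set $S_k$ on which
$v_k\ne0$ has measure $2^{-k/p_n}\|w_k\|_{L^1}$. Hence
\begin{equation}\label{eq:flat-layers}
 |\partial_iv_k|\le C2^{k/p_i}\chi_{S_k}\quad(1\le i\le n),\qquad
 \sum_{k\in\ZZ}2^k|S_k|\le CS(f).
\end{equation}
By~\eqref{eq:flat-sum} and~\eqref{eq:flat-layers}, for each $N\ge0$ the series
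$u_N:=f_{-N}+\sum_{k\ge-N}v_k$ converges in $W^{1,1}$ on bounded parts of $\RR^n_+$,
and $Tu_N=f$. The difference $u_{N}-u_{N-1}=v_{-N}-w_{-N}$ vanishes on the boundary,
and its Lipschitz constant decays geometrically in $N$. Thus $u_N$ converges to a
function $u$ with $Tu=f$ and $\nabla u=\sum_{k\in\ZZ}\nabla v_k$.

Almost every point lies in $S_k$ for only finitely many $k>0$. At such a point, the
geometric series $\sum_k2^{k/p_i}\chi_{S_k}$ is at most a constant times its largest
term. So $|\partial_iu|^{p_i}\le C\sum_k2^k\chi_{S_k}$ a.e., and~\eqref{eq:flat-layers}
completes the proof.
\end{proof}

\subsection{Convex domains: the estimate for the trace}
For the rest of the paper, $\Om$ and $G$ are as in Theorem~\ref{thm:convex}, and $C$
depends only on $n$, $p$ and $q$. Let $K_\tau:=\{G\le\tau\}$, and let $|\cdot|_\tau^*$
be the norm with unit ball $K_\tau$; it is dual to $|\cdot|_\tau$. By~\eqref{eq:pq},
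\begin{equation}\label{eq:bodies}
 (\tau'/\tau)^{1/q}K_\tau\subset K_{\tau'}\subset(\tau'/\tau)^{1/p}K_\tau
 \qquad\text{for }\tau'\ge\tau .
\end{equation}

\begin{proposition}\label{prop:convex-trace}
If $u\in W^{1,1}(\Om)$, then
$\int_0^\infty\dcal_\tau(Tu)\,d\tau\le C\int_\Om G(\nabla u)\,dz$.
\end{proposition}
\begin{proof}
Fix $\tau$, and let $g:=|\nabla u|_\tau^*$, $h:=(g-\frac12)_+$ and $s:=(1+p)/2$. Let
$H_\theta g(z)$ be the mean of $g$ over the segment from $z$ to the point $x\in\dOm$
reached in the direction $\theta$. For a.e.\ $(z,\theta)$ we have
\[
  |Tu(x)-u(z)|\le|x-z|_\tau\,H_\theta g(z).
\]
The quotient in the definition of $\dcal_\tau$ is therefore at most the larger of the
means of $g$ along the two rays. If $H_\theta g>1$, then $H_\theta h>\frac12$, so
$(H_\theta g-1)_+\le2^{s-1}(H_\theta h)^s$. Hardy's inequality on each line parallel
to $\theta$ now gives
\[
 \dcal_\tau(Tu)\le2\fint_{B_\tau}\int_\Om(H_\theta g-1)_+\,dz\,d\theta
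 \le C\int_\Om\bigl(|\nabla u|^*_\tau-\tfrac12\bigr)_+^s\,dz .
\]
Let $\xi\ne0$ and $\tau_0:=G(\xi)$. By~\eqref{eq:bodies}, the number $|\xi|_\tau^*$ is at
most $(\tau_0/\tau)^{1/p}$ for $\tau\le\tau_0$, at most $1$ for $\tau\ge\tau_0$, and at
most $\frac12$ for $\tau\ge2^q\tau_0$. Since $s<p$, we obtain
$\int_0^\infty(|\xi|^*_\tau-\frac12)_+^s\,d\tau\le CG(\xi)$, and the proposition follows.
\end{proof}

\subsection{Convex domains: the extension}
We begin with an extension adapted to a single level. It is the mean value
interpolant of Floater~\cite{Fl}, formed in the norm $|\cdot|_\tau$. If
$\mathbf n$ is the outer unit normal, a computation of the volume of cones shows that
\[
 d\omega_z^\tau(x)=\frac{\mathbf n(x)\cdot(x-z)}{n\,|B_\tau|\,|x-z|_\tau^{n}}\,d\hcal^{n-1}(x).
\]
Let $P_z^\tau$ be the probability measure proportional to
$|x-z|_\tau^{-1}\,d\omega_z^\tau(x)$, and let $\delta_\tau(z)$ be the distance from $z$ to
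$\dOm$ in the norm $|\cdot|_\tau$. For $f\in L^1(\dOm)$, put
\[
 F_\tau(z):=\int f\,dP_z^\tau,\qquad
 \gamma_\tau(z):=\iint\frac{|f(x)-f(y)|}{|x-z|_\tau+|y-z|_\tau}\,d\omega_z^\tau(y)\,d\omega_z^\tau(x).
\]
By Jensen's inequality,
\begin{equation}\label{eq:Jensen}
  \int_\Om(\gamma_\tau-1)_+\,dz\le\dcal_\tau(f).
\end{equation}

\begin{lemma}\label{lem:mean}
The function $F_\tau$ is locally Lipschitz in $\Om$, and
\[
 |\nabla F_\tau|_\tau^*\le C\gamma_\tau,\qquad
 |F_{\tau'}-F_\tau|\le C\delta_\tau\gamma_\tau\quad\text{for }\tau\le\tau'\le4\tau .
\]
If $\dcal_\tau(f)<\infty$, then $F_\tau\in W^{1,1}(\Om)$ and $TF_\tau=f$.
\end{lemma}
\begin{proof}
Fix $z\in\Om$ and write $\delta=\delta_\tau(z)$. A supporting hyperplane at a nearest
boundary point gives a linear functional $\ell$ of dual norm $1$ such that
$\ell(\cdot-z)<\delta$ on $\Om$. The exit point $x$ in a direction $\theta\in B_\tau$
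thus satisfies $|x-z|_\tau^{-1}\ge\ell(\theta)_+/\delta$. Also, $\ell\ge\frac12$ on a
translate of $\frac14B_\tau$ contained in $B_\tau$. Hence
$\int|x-z|_\tau^{-1}\,d\omega_z^\tau\ge1/(C\delta)$, and so
\begin{equation}\label{eq:P-omega}
  dP_z^\tau(x)\le\frac{C\delta}{|x-z|_\tau}\,d\omega_z^\tau(x).
\end{equation}
Since $\delta/(ab)\le2/(a+b)$ for $a,b\ge\delta$, it follows that
\begin{equation}\label{eq:osc}
 \int|f-F_\tau(z)|\,dP_z^\tau\le\iint|f(x)-f(y)|\,dP_z^\tau(y)\,dP_z^\tau(x)
 \le C\delta\,\gamma_\tau(z).
\end{equation}

The density of $P_z^\tau$ is proportional to
$\mathbf n(x)\cdot(x-z)\,|x-z|_\tau^{-n-1}$. By convexity,
$\mathbf n(x)\cdot(x-z)\ge\delta\,|\mathbf n(x)|_\tau^*$, and of course
$|x-z|_\tau\ge\delta$. Therefore, if $|z'-z|_\tau\le\delta/2$, then
\[
 \biggl|\frac{dP_{z'}^\tau}{dP_z^\tau}-1\biggr|\le\frac{C|z'-z|_\tau}{\delta}.
\]
With~\eqref{eq:osc}, this gives $|F_\tau(z')-F_\tau(z)|\le C\gamma_\tau(z)|z'-z|_\tau$.
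As $\gamma_\tau$ is locally bounded, $F_\tau$ is locally Lipschitz and has the stated
gradient bound. If $\tau\le\tau'\le4\tau$, then
$|\cdot|_\tau\le|\cdot|_{\tau'}\le4|\cdot|_\tau$ by~\eqref{eq:bodies}. So
$P_z^{\tau'}\le4^{n+1}P_z^\tau$, and~\eqref{eq:osc} gives the second estimate.

If $\dcal_\tau(f)<\infty$, then $\gamma_\tau\in L^1(\Om)$ by~\eqref{eq:Jensen}, and hence
$F_\tau\in W^{1,1}(\Om)$. By~\eqref{eq:P-omega}, the density of the probability measure
$P_z^\tau$ is bounded by a multiple, depending on $\tau$ and $G$, of the Poisson-type
kernel $\dist(z,\dOm)\,|x-z|^{-n}$. Thus $F_\tau$ has nontangential limit $f(x)$ at
every Lebesgue point $x$ of $f$, and $TF_\tau=f$.
\end{proof}

We now truncate these extensions and join them in layers.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
One inequality is Proposition~\ref{prop:convex-trace}. For the other, suppose that
$D:=\int_0^\infty\dcal_\tau(f)\,d\tau<\infty$. For each $k\in\ZZ$, choose
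$\tau_k\in[2^k,2^{k+1}]$ such that $2^k\dcal_{\tau_k}(f)$ is at most the integral of
$\dcal_\tau(f)$ over this interval. We write $k$ for the index $\tau_k$. Then
\begin{equation}\label{eq:sumD}
  \sum_{k\in\ZZ}2^k\dcal_k(f)\le D .
\end{equation}

Equip $\Om$ with the norm $|\cdot|_k$ and Lebesgue measure, so that
$g_u=|\nabla u|^*_k$. This space is doubling with constant $2^n$. Its balls are convex,
and on a bounded convex set $U$ we have
$\int_U|u-u_U|\le\frac12\diam(U)\int_U|\nabla u|$ in any Euclidean structure~\cite{AD}.
By John's ellipsoid theorem, the space therefore supports a $1$-Poincar\'e inequality
with constants depending only on $n$.

In this space, apply Lemma~\ref{lem:trunc} to $F_k$, with $\lambda=C$ and
$h=C(\gamma_k-1)_+$, where $C$ is the constant of Lemma~\ref{lem:mean}. We obtain a set
$O_k$ and a Lipschitz function $f_k$ on $\overline\Om$ with $\nabla f_k\in CK_k$ a.e.
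Outside $O_k$ we have $f_k=F_k$ and $\gamma_k\le2$ a.e., and by~\eqref{eq:Jensen},
\begin{equation}\label{eq:Ok}
  |O_k|+\int_\Om|\nabla(F_k-f_k)|_k^*\,dz\le C\,\dcal_k(f).
\end{equation}
By Lemma~\ref{lem:mean}, there is a constant $C_0$ such that
$|f_{k+1}-f_k|\le C_0\delta_k$ a.e.\ outside $S_k:=O_k\cup O_{k+1}$. Define
\[
  v_k:=\sigma(f_{k+1}-f_k,\,C_0\delta_k).
\]
Then $v_k=f_{k+1}-f_k$ on $\dOm$, $v_k=0$ a.e.\ outside $S_k$, and $\nabla v_k\in CK_k$
a.e. Moreover, $\sum_k2^k|S_k|\le CD$ by~\eqref{eq:sumD} and~\eqref{eq:Ok}.

Fix $k_0\in\ZZ$ and set
\[
  u:=f_{k_0}+\sum_{k\ge k_0}v_k .
\]
For large $k$, both $v_k$ and $F_k-f_k$ vanish on at least half of $\Om$, so their
$W^{1,1}$-norms are controlled by the $L^1$-norms of their gradients. Also,
$K_k\subset C2^{k/p}K_0$ for $k\ge0$. Hence, with a constant $C'$ depending on $\Om$ and
$G$,
\[
 \|v_k\|_{W^{1,1}(\Om)}+\|F_k-f_k\|_{W^{1,1}(\Om)}
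 \le C'2^{k/p}\bigl(\dcal_k(f)+\dcal_{k+1}(f)\bigr)
\]
for large $k$. The right-hand side is summable by~\eqref{eq:sumD}. So the series for $u$
converges in $W^{1,1}(\Om)$, and
\[
  Tu=\lim_{k\to\infty}Tf_k=\lim_{k\to\infty}TF_k=f .
\]

Almost every $z\in\Om$ lies in only finitely many $S_k$ with $k\ge k_0$. Let $k$ be the
largest such index, or $k=k_0$ if there is none. By~\eqref{eq:bodies},
\[
 \nabla u(z)\in C\sum_{j=k_0}^kK_j\subset C\Bigl(\sum_{j\le k}2^{(j-k)/q}\Bigr)K_k\subset CK_k ,
\]
and so $G(\nabla u(z))\le C2^k$ by~\eqref{eq:pq}. Consequently,
\[
 \int_\Om G(\nabla u)\,dz\le C2^{k_0}|\Om|+C\sum_k2^k|S_k|\le C2^{k_0}|\Om|+CD .
\]
Letting $k_0\to-\infty$ completes the proof.
\end{proof}

\subsection{Summary and further discussion}
For radial integrands the trace problem is now settled with no growth restriction,
and one extension is optimal, up to constants, for all Young functions and all
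rearrangement-invariant norms. For anisotropic integrands it is settled on bounded
convex domains under~\eqref{eq:pq}.

Two cases are not covered. The first is that of anisotropic integrands with nearly
linear or faster than polynomial growth in some directions. We used $p>1$ in
Proposition~\ref{prop:convex-trace}, and $q<\infty$ to add the gradients of the
layers. The second is that of anisotropic integrands on nonconvex domains. There the
geometry of $\Om$ in the norms $|\cdot|_\tau$ may degenerate as $\tau\to\infty$, and
the uniform constants in Lemmas~\ref{lem:trunc} and~\ref{lem:mean} are no longer
available.

\end{document}
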